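\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{known}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\DeclareMathOperator{\ord}{ord}
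\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}

\title{On fibration stability of Fano fibrations and singularities of the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hattori proved that the total space of an $\ff$-semistable fibration is log canonical. For Fano fibrations we obtain a stronger restriction: the generalized pair which the CM line bundle defines on the base is log canonical. For equidimensional klt Fano fibrations with K-stable generic fiber, over a base of any dimension, this restriction is equivalent to $\ff$-semistability and to $\ff$-stability. We also give a valuative criterion, and show that the lc centers of an equidimensional $\ff$-semistable Fano fibration are full inverse images of lc centers of the base.
\end{abstract}
\maketitle
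\tableofcontents

\section{Introduction}

K-stability was introduced to detect constant scalar curvature K\"ahler metrics, but it also controls singularities. By Odaka \cite{O}, a K-semistable normal polarized variety is log canonical (lc), and a K-semistable Fano variety is klt. Dervan and Sektnan \cite{DS} defined a stability condition for fibrations by expanding the Donaldson-Futaki invariant as the polarization of the base grows. Hattori \cite{H1} refined it to \emph{$\ff$-stability}, which takes into account all the coefficients $W_0,\dots,W_n$ of the expansion, where $n$ is the dimension of the base. He extended Odaka's theorems as follows.

\begin{known}[{\cite[Theorems 5.1 and 5.4]{H1}}]
If $f:(X,\Delta,H)\to(B,L)$ is $\ff$-semistable, then $(X,\Delta)$ is lc. If moreover $f$ is a log Fano fibration, then every lc center $C$ satisfies $\operatorname{codim}_XC\le\operatorname{codim}_Bf(C)$.
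\end{known}

In this paper, we ask what the exact restriction on singularities is. For Fano fibrations, the answer is expressed on the base. Let $f$ be a log Fano fibration (Definition \ref{fano}) of relative dimension $m$ whose generic fiber is K-semistable of anticanonical volume $V$. In Theorem \ref{cbf} we establish a canonical bundle formula
\[
-\frac{f_*\bigl((-K_X-\Delta)^{m+1}\bigr)}{(m+1)V}\sim_\QQ K_B+\Delta_B+\bM_B.
\]
Here $\Delta_B$ is effective, and $\bM$ is the b-divisor obtained by pulling back the normalized CM line bundle from the K-moduli space. We call $(B,\Delta_B+\bM)$ the \emph{base pair}. It is a generalized pair in the sense of \cite{BZ} when $K_B+\Delta_B+\bM_B$ is $\QQ$-Cartier, which is automatic if $f$ is equidimensional or $B$ is $\QQ$-factorial.

\begin{mainthm}[Theorem \ref{necessity}]\label{A}
Let $f$ be an $\ff$-semistable log Fano fibration. Then the generic fiber is K-semistable, and the base pair is lc whenever $K_B+\Delta_B+\bM_B$ is $\QQ$-Cartier.
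\end{mainthm}

This is a restriction even when $X$ is klt. For instance, a conic bundle over a curve which is locally given by $xy=\pi^cz^2$ has canonical singularities. The fiber $\pi=0$ lowers $K_X^2$ by $c$, so it has coefficient $c/4$ in $\Delta_B$, and the fibration is $\ff$-unstable for $c\ge5$.

Our main result is the converse. If a degeneration of $f$ is supported over a subset of $B$ of codimension $k$, then its first possibly nonzero coefficient is $W_k$. We say that $f$ is \emph{$\ff$-semistable to leading order} if this coefficient is always nonnegative. We write $S(v)$ for the expected vanishing order of a valuation $v$ relative to $B$ (Definition \ref{defS}).

\begin{mainthm}[Theorem \ref{criterion}]\label{B}
For an equidimensional log Fano fibration $f:(X,\Delta,H)\to(B,L)$, the following are equivalent.
\begin{enumerate}
\item $f$ is $\ff$-semistable to leading order.
\item The generic fiber is K-semistable and the base pair is lc.
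\item $A_{(X,\Delta)}(v)\ge S(v)$ for every divisorial valuation $v$ on $X$.
\end{enumerate}
Suppose that the generic fiber is K-stable. If $(X,\Delta)$ is klt outside finitely many fibers, then these conditions are equivalent to $\ff$-semistability. If $(X,\Delta)$ is klt, they are also equivalent to $\ff$-stability.
\end{mainthm}

Hattori's theorem gives $A_{(X,\Delta)}\ge0$. Theorem \ref{B} replaces $0$ by the sharp lower bound $S$, and this strengthens both of his assertions.

\begin{mainthm}[Theorem \ref{centers}]\label{C}
Let $f$ be an equidimensional $\ff$-semistable log Fano fibration.
\begin{enumerate}
\item The pair $(X,\Delta+\frac1{m+1}G)$ is lc for every effective $G\sim_{B,\QQ}-(K_X+\Delta)$ containing no irreducible component of a fiber. The constant $\frac1{m+1}$ is optimal.
\item Every lc center of $(X,\Delta)$ equals $f^{-1}(Z)$ for an lc center $Z$ of the base pair.
\item If $\Delta=0$, $B$ is klt and every fiber contains a smooth point of $f$, then $X$ is klt.
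\end{enumerate}
\end{mainthm}

Adiabatic K-semistability implies $\ff$-semistability \cite[Remark 4.6]{H1}, so Theorems \ref{A} and \ref{C} apply to it as well. For the other two signs of the canonical class, we show that Hattori's condition is already the exact one. The klt Calabi-Yau case below is \cite[Theorem 4.15]{H1}.

\begin{mainthm}[Theorem \ref{nonneg}]\label{D}
Let $f$ be equidimensional, with $K_X+\Delta\equiv\kappa H+f^*L_0$ for some $\kappa\ge0$. If $(X,\Delta)$ is lc, then $f$ is $\ff$-semistable to leading order. If $(X,\Delta)$ is klt, then $f$ is $\ff$-stable.
\end{mainthm}

One might hope that, for every log Fano fibration with K-stable generic fiber, $\ff$-semistability is equivalent to log canonicity of the base pair. This is false: the converse to Theorem \ref{A} fails for a klt fibration which is not equidimensional (Example \ref{exnonflat}), and for a product with an lc center lying over a curve in a surface (Example \ref{exline}). Moreover, Example \ref{exnonklt} is a flat $\ff$-semistable Fano fibration over $\PP^2$ which is not klt. Thus the assumption that the fibers are reduced, which enters the proof of \cite[Theorem 5.2]{H1} through \cite[Proposition 5.6]{H1}, cannot be omitted from that theorem. We do not treat non-normal total spaces.

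Let us describe the proof. For a Fano fibration, $W_k$ is a positive multiple of
\[
\sum_EA_{(X,\Delta)}(v_E)\mu_E-\bigl(I-(k+1)J\bigr),
\]
where $E$ runs over components of the central fiber, $\mu_E$ is the Monge-Amp\`ere mass, and $I,J$ are local versions of Aubin's functionals. The main step is the inequality
\[
0\le I-(k+1)J\le\sum_ES(v_E)\mu_E,
\]
together with its equality case (Theorem \ref{key}). It holds for any polarization. We prove it by breaking the degeneration into initial ideals on the base and applying a Minkowski inequality to their colengths. For Theorem \ref{A}, we take the lc modification of the base pair, and use K-semistable reduction over its exceptional divisors to build a destabilizing degeneration.

The use of lc modifications goes back to \cite{O,OX}. A twisted base appears in adiabatic K-stability in \cite{DR} and, for Calabi-Yau fibrations, in \cite{H2}. Over a discrete valuation ring, the relative $S$-invariant is due to Blum, Liu, Xu and Zhuang \cite{BLXZ}. The effectivity of $\Delta_B$ is a form of CM minimization, for which see \cite{BX,Fr}.

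\subsection*{Outline of this paper}
In \S2 we fix notation, and in \S3 we state the results that we quote. In \S4 we prove the inequality above and Theorem \ref{D}. The base pair is constructed in \S5. In \S6 we prove Theorems \ref{A}, \ref{B} and \ref{C} and give the examples.

\section{Notation}

We work over $\CC$. A \emph{polarized fibration} $f:(X,\Delta,H)\to(B,L)$ consists of a surjective morphism with connected fibers between normal projective varieties, an effective $\QQ$-divisor $\Delta$ with $K_X+\Delta$ $\QQ$-Cartier, an $f$-ample $\QQ$-line bundle $H$, and an ample line bundle $L$. Let $\eta$ be the generic point of $B$, and put
\[
n=\dim B\ge1,\qquad m=\dim X_\eta\ge1,\qquad V=(H|_{X_\eta})^m.
\]
We call $f$ \emph{equidimensional} if all fibers have dimension $m$. K-(semi)stability of the generic fiber always refers to the geometric generic fiber. We write $A=A_{(X,\Delta)}$ for the log discrepancy, and usually omit pullback symbols.

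\begin{de}\label{fano}
A polarized fibration is a \emph{log Fano fibration} if $(X_\eta,\Delta_\eta)$ is klt and $H\sim_\QQ-(K_X+\Delta)+f^*L_0$ for a $\QQ$-line bundle $L_0$ on $B$.
\end{de}

In \cite{H1} it is only assumed that $H+f^*L_0\equiv-\lambda(K_X+\Delta)$ with $\lambda>0$. For $\ff$-semistable $f$ this is the same up to scaling $H$. Indeed, Hattori's theorem shows that $(X,\Delta)$ is lc with klt generic fiber, and then the base point free theorem \cite{Fn} applies.

A \emph{degeneration} of $f$ is a normal test configuration $(\cX,\cH)$ for $(X,H)$, compactified over $\PP^1$, such that $\cX$ dominates $X\times\PP^1$ and $\cH$ is semiample over $B\times\PP^1$. Let $t$ be the coordinate of $\PP^1$. The invariants below are unchanged by pullback and by adding multiples of $\cX_0$ to $\cH$. Hence, by the negativity lemma, we may assume that $\cH=H-D$, where $-D$ is ample over $X\times\PP^1$ and $D$ is effective with support the exceptional locus. The degeneration is \emph{nontrivial} if $D\ne0$. Its \emph{codimension} $k$ is then the codimension of the image of $\Supp D$ in $B$.

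For a component $E$ of $D$, the restriction $v_E$ of $\ord_E$ to $\CC(X)$ is divisorial, and the relative log canonical divisor of $\cX$ over $\PP^1$ is
\[
K^{\log}=K_X+\Delta+\sum_EA(v_E)E;
\]
see \cite[\S4]{BHJ}. Put $\bar S_j=-(n+m)(K_X+\Delta)\cdot(H+jL)^{n+m-1}/(H+jL)^{n+m}$. The non-Archimedean Mabuchi functional of $(\cX,\cH+jL)$, multiplied by the volume, is
\begin{equation}\label{expansion}
K^{\log}\cdot(\cH+jL)^{n+m}+\frac{\bar S_j}{n+m+1}(\cH+jL)^{n+m+1}=\sum_{i=0}^nW_i\,j^{n-i}+O(j^{-1}).
\end{equation}

\begin{de}
Following \cite[Definition 4.4]{H1}, $f$ is \emph{$\ff$-semistable} (resp.\ \emph{$\ff$-stable}) if $(W_0,\dots,W_n)$ is lexicographically nonnegative (resp.\ positive) for every nontrivial degeneration. We say that $f$ is \emph{$\ff$-semistable to leading order} if $W_k\ge0$ for all $k$ and all nontrivial degenerations of codimension $k$.
\end{de}

For a nontrivial degeneration of codimension $k$, set
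\begin{gather*}
\mu_E=E\cdot\cH^{m+k}\cdot L^{n-k}\ge0,\qquad I=\sum_E\ord_E(D)\mu_E,\\
J=-\frac{\cH^{m+k+1}\cdot L^{n-k}}{m+k+1}=\frac1{m+k+1}\sum_{i=0}^{m+k}D\cdot\cH^i\cdot H^{m+k-i}\cdot L^{n-k}.
\end{gather*}
Only components whose image in $B$ has codimension $k$ contribute. We have $J>0$, since over $B\times\PP^1$ the classes $H$ and $\cH$ are nef and their sum is ample. The next formula is \cite[Proposition 4.13]{H1} in our normalization.

\begin{prop}\label{formula}
We have $W_i=0$ for $i<k$. If $K_X+\Delta\equiv\kappa H+f^*L_0$ with $\kappa\in\QQ$, then
\begin{align}
\binom{n+m}{n-k}^{-1}W_k&=\Bigl(K^{\log}\cdot\cH^{m+k}-\frac{\kappa m}{m+k+1}\cH^{m+k+1}\Bigr)\cdot L^{n-k}\label{W1}\\
&=\sum_EA(v_E)\mu_E+\kappa\bigl(I-(k+1)J\bigr).\label{W2}
\end{align}
\end{prop}
\begin{proof}
A product of $n+m+1$ classes pulled back from $X$ vanishes, so every nonzero term of \eqref{expansion} has a factor supported on $D$. Such a term contains at most $n-k$ classes from $B$. Since $\bar S_j$ is bounded, this gives the first assertion. Under the assumption $\bar S_j\to-\kappa m$, which gives \eqref{W1}. The class $L_0$ does not contribute to \eqref{W1}, and $H\cdot\cH^{m+k}\cdot L^{n-k}=I-(m+k+1)J$. This gives \eqref{W2}.
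\end{proof}

In particular, $\ff$-semistability implies $\ff$-semistability to leading order. If $k=0$, then $W_0$ is a positive multiple of the Mabuchi functional of the induced test configuration of the generic fiber, which is nontrivial \cite[Lemma 4.8]{H1}.

\begin{de}[cf.\ \cite{BLXZ}]\label{defS}
Let $v$ be a divisorial valuation on $X$. Its restriction $w$ to $\CC(B)$ is trivial or divisorial \cite[Lemma 4.1]{BHJ}; let $\cO_w$ be its valuation ring. For sufficiently divisible $p$, put $R_p=H^0(X_\eta,pH)$ and $r_p=\dim R_p$. Let $N_p\subset R_p$ be the $\cO_w$-span of the stalk of $f_*\cO_X(pH)$ at the center of $w$. Regarding elements of $R_p$ as rational sections of $pH$ on $X$, define
\[
S_p(v)=\sup\frac1{pr_p}\sum_{i=1}^{r_p}v(s_i),\qquad S(v)=\limsup_pS_p(v)\ge0.
\]
The supremum is over the $\cO_w$-bases $(s_i)$ of $N_p$, and the integers $p$ are ordered by divisibility.
\end{de}

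The invariant $S(v)$ is homogeneous in $v$ and in $H$, and does not change if we add to $H$ a class from $B$. If $w$ is trivial, it is the usual $S$-invariant on $X_\eta$.

\begin{lem}\label{hadamard}
For every $\CC(B)$-basis $(s_i)$ of $R_p$ we have
\[
\sum_iv(s_i)-w(\det(s_i))\le pr_pS_p(v),
\]
where the determinant is taken with respect to a basis of $N_p$.
\end{lem}
\begin{proof}
We may assume that $\cO_w$ is a discrete valuation ring, with uniformizer $\pi$. The left side is unchanged by rescaling the $s_i$, so let all $s_i$ lie in $N_p$. If they do not form a basis of $N_p$, there is a relation $\sum a_is_i=\pi s'$ with $s'\in N_p$, where each $a_i$ is zero or a unit and some $a_i$ is nonzero. Among the indices with $a_i\ne0$, choose one minimizing $v(s_i)$ and replace this $s_i$ by $s'$. Then $w(\det)$ drops by $w(\pi)$, and the left side does not decrease. After finitely many steps we reach a basis of $N_p$.
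\end{proof}

\section{Review of basic results on K-moduli and singularities}

\begin{thm}[\cite{Fj,Li,FO,BJ}, {\cite[Theorems 1.1 and 1.2]{Zh}}]\label{delta}
For a klt log Fano pair $(Y,\Gamma)$ over a field $K$ of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $(Y,\Gamma)_{\bar K}$ is K-semistable;
\item the Mabuchi functional is nonnegative on normal semiample test configurations defined over $K$;
\item $A_{(Y,\Gamma)}(v)\ge S(v)$ for all divisorial valuations $v$ on $Y$;
\item $\lim_p\delta_p\ge1$, where $\delta_p$ is the infimum of the lc thresholds on $(Y,\Gamma)_{\bar K}$ of the divisors $\frac1{pr_p}\sum_{i=1}^{r_p}\{s_i=0\}$, for $(s_i)$ a basis of $H^0(Y_{\bar K},-p(K_Y+\Gamma))$.
\end{enumerate}
\end{thm}

The CM $\QQ$-line bundle of a family $(Y,\Gamma)\to T$ of $m$-dimensional log Fano pairs is the inverse of the Deligne pairing of $m+1$ copies of $-(K_{Y/T}+\Gamma)$.

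\begin{thm}\label{moduli}
Fix the dimension, the volume and a common denominator for the coefficients.
\begin{enumerate}
\item \textup{(\cite{CP,XZ,LXZ}; see \cite[Chapters 7--9]{Xu})} K-semistable log Fano pairs form an Artin stack of finite type with affine diagonal. It has a projective good moduli space, to which the CM $\QQ$-line bundle descends as an ample $\QQ$-line bundle $\Lambda$.
\item \textup{(\cite[Theorem 1.1]{BIS}, applied to this stack)} Let $\cO\supset\CC$ be a discrete valuation ring with uniformizer $\pi$. For some $e\ge1$, a given K-semistable log Fano pair over the fraction field extends to a family of K-semistable log Fano pairs over the root stack $[\Spec\cO[\pi^{1/e}]/\boldsymbol\mu_e]$.
\end{enumerate}
\end{thm}

The \emph{Rees divisors} of a nonzero ideal $\fb$ on a normal variety are the components of the divisor cut out by $\fb$ on its normalized blow-up.

\begin{thm}\label{rees}
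Let $B$ be a normal projective variety.
\begin{enumerate}
\item \textup{(\cite{OX}, \cite[Proposition 9.9]{BHJ})} Let $(B,\Gamma)$ be a non-lc pair with coefficients in $[0,1]$. Then the exceptional divisors of its lc modification have negative log discrepancy, and they are the Rees divisors of a nonzero proper ideal. They appear on every log resolution of $(B,\Gamma)$.
\item \textup{(\cite[Theorem 4.8]{BHJ})} The Rees divisors $Q$ of $(\fb,t)\subset\cO_{B\times\mathbb A^1}$ correspond bijectively to the Rees divisors $P$ of $\fb$, by
\[
\ord_Q\Bigl(\sum_jb_jt^j\Bigr)=\min_j\bigl(\ord_P(b_j)+j\ord_P(\fb)\bigr).
\]
\end{enumerate}
\end{thm}

The last sentence of (1) holds because the lc modification is the relative lc model of any log resolution, with the reduced exceptional divisor added to the boundary.

\section{The leading coefficient of a degeneration}

The goal of this section is the following inequality. Terms with $\mu_E=0$ are omitted from the sum.

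\begin{thm}\label{key}
Let $f$ be an equidimensional polarized fibration. Every nontrivial degeneration of codimension $k\ge1$ satisfies
\[
0\le I-(k+1)J\le\sum_ES(v_E)\mu_E.
\]
If the first inequality is strict, then so is the second.
\end{thm}

We need an estimate for colengths which is uniform in the ideals. Its proof uses the local Newton-Okounkov cones of \cite{KK2,Cu} and the comparison of Minkowski sums with radial sums (cf.\ \cite{MR}). We write $\ell(\fa)$ for the colength of an ideal $\fa$.

\begin{lem}\label{mink}
Let $(\cO,\fm)$ be the local ring of a normal variety at a point of codimension $d\ge2$. For every $\epsilon>0$ there is $q_0$ such that
\[
\ell(\fa_1\cdots\fa_j)^{1/d}\le\sum_{i=1}^j\ell(\fa_i)^{1/d}+j\epsilon q
\]
for all $q\ge q_0$, all $j\ge1$ and all ideals $\fa_1,\dots,\fa_j$ containing $\fm^q$.
\end{lem}
\begin{proof}
The ring $\cO$ is the local ring of a closed point on a variety over some field. Extending this field to its algebraic closure and localizing preserves normality and colengths. So we may assume that the ground field is algebraically closed and the point is closed.

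Take a log resolution of $\fm$ and a flag of smooth subvarieties which starts with a divisor over the closed point. This gives a valuation $\nu=(\nu_1,\dots,\nu_d)$ with value group $\ZZ^d$ and one-dimensional leaves. Let $\Sigma=\nu(\cO\setminus0)$, and let $C$ be the closed convex cone that it spans. As in \cite{KK2,Cu}, $C$ is the cone over the compact set $\Omega=C\cap\{x_1=1\}$, and Izumi's inequality gives an integer $a$ with $\{\nu_1\ge aq\}\subset\fm^q$ for all $q$. Hence, for $\fa\supset\fm^q$, the set $\Sigma\setminus\nu(\fa)$ lies in $\{x_1<aq\}$ and has $\ell(\fa)$ elements. By \cite[Theorem 1.6]{KK1},
\begin{itemize}
\item[$(*)$] in a closed cone contained in $\operatorname{int}C\cup\{0\}$, all but finitely many lattice points lie in $\Sigma$.
\end{itemize}
Put $U_\fa=\nu(\fa)+C$, and $\rho_\fa(\theta)=\inf\{r>0: r\theta\in U_\fa\}$ for $\theta\in\Omega$. Since $U_\fa+U_\fb\subset U_{\fa\fb}$, we have $\rho_{\fa\fb}\le\rho_\fa+\rho_\fb$. We claim that for every $\delta>0$ there is a compact set $\Omega'\subset\Omega$ such that
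\begin{equation}\label{radial}
\Bigl|\ell(\fa)-\frac1d\int_{\Omega'}\rho_\fa^d\Bigr|\le\delta q^d\qquad\text{for all large $q$ and all }\fa\supset\fm^q.
\end{equation}
As $\fa_1\cdots\fa_j\supset\fm^{jq}$, the lemma follows from \eqref{radial} and the triangle inequality in $L^d(\Omega')$, with $\epsilon=2\delta^{1/d}$.

To prove the claim, write $U=U_\fa$ and $C_q=C\cap\{x_1<2aq\}$. Fix $\gamma\in\ZZ^d$ with $\gamma+[-1,1]^d\subset C$. Since $U+C\subset U$, the set $(U-h\gamma)\setminus(U+h\gamma)$, for $h\ge1$, meets each line parallel to $\gamma$ in an interval of length at most $2h|\gamma|$. So it has $O(hq^{d-1})$ lattice points in a ball of radius $O(q)$, uniformly in $\fa$. Taking $h=1$ and comparing lattice points with unit cubes, we get
\[
\#(U\cap C_q\cap\ZZ^d)=\vol(U\cap C_q)+O(q^{d-1}).
\]
Now take $h=\lceil\delta'q\rceil$ for a fixed $\delta'>0$. By $(*)$, all lattice points of $(C+h\gamma)\cap C_q$ lie in $\Sigma$ when $q$ is large. Then all lattice points of $(U+h\gamma)\cap C_q$ lie in $\nu(\fa)\subset U$. Since $\delta'$ is arbitrary, $\#(\nu(\fa)\cap C_q)=\vol(U\cap C_q)+o(q^d)$ uniformly in $\fa$. Subtracting this from the same formula for the unit ideal gives
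\[
\ell(\fa)=\vol(C_q\setminus U)+o(q^d)=\frac1d\int_\Omega\min(\rho_\fa,2aq)^d+o(q^d).
\]
Finally, let $\Omega'$ be a compact subset of the relative interior of $\Omega$. For large $q$ and $\theta\in\Omega'$, a lattice point $y$ nearest to $aq\theta$ has $y_1=aq$ and lies in $\Sigma$ by $(*)$, hence in $\nu(\fa)$. Also $2aq\theta-y\in C$. Thus $\rho_\fa\le2aq$ on $\Omega'$, and \eqref{radial} holds once $\Omega\setminus\Omega'$ has small measure.
\end{proof}

For an ideal of finite colength put $\|\fa\|=\lim_j\ell(\fa^j)^{1/d}/j$. Taking all $\fa_i$ equal, we obtain
\begin{equation}\label{lech}
\|\fa\|\le\ell(\fa)^{1/d}+o(q)\qquad\text{uniformly for }\fa\supset\fm^q.
\end{equation}
This special case is essentially \cite[Lemma 13]{BL}.

\begin{proof}[Proof of Theorem \ref{key}]
Let $\xi$ run over the generic points of codimension $k$ of the image of $D$ in $B$. Each quantity in the theorem is the sum over $\xi$ of $L^{n-k}\cdot\overline{\{\xi\}}$ times an intersection number over the residue field of $\xi$. It suffices to treat one $\xi$, and from now on $\mu_E$, $I$ and $J>0$ denote these local numbers. Let $(\cO,\fm)$ be the local ring of $B\times\PP^1$ at $(\xi,0)$. It has dimension $d=k+1\ge2$. We replace $\cX$ by its base change to $\cO$. As $f$ is equidimensional, the prime divisors of $\cX$ over the closed point are exactly the components of $D$. By homogeneity, we may assume that $D$ is Cartier and that $H$ is an $f$-generated line bundle.

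\smallskip
\emph{Step 1: initial ideals.}
Let $\cR=\bigoplus_p(f_*\cO_X(pH))_\xi$ and $\cO_\xi=\cO_{B,\xi}$. Since the fiber over $\xi$ has dimension $m$, general sections $x_0,\dots,x_m\in\cR_1$ have no common zero, and $v_E(x_0)=0$ for all $E$. Then $\cR$ is a finite torsion-free module of rank $V$ over the polynomial ring $\cO_\xi[x]$. Choose linearly independent homogeneous elements $e_1,\dots,e_V$ of the same degree, and put $F=\bigoplus_ie_i\cO_\xi[x]\subset\cR$.

A nonzero homogeneous polynomial $\psi\in\cO_\xi[x]$ kills $\cR/F$. Let $bx^\beta$ be its leading term in a monomial order. Filter the degree $p$ part of $(\cO/\fm^q)[x]/(\psi)$ by this order. Each monomial divisible by $x^\beta$ contributes length at most $\ell((b)+\fm^q)=O(q^{d-1})$. There are $O(p^{m-1})$ other monomials, and each contributes $O(q^d)$. Consequently
\begin{equation}\label{error}
\operatorname{length}\bigl((\cR_p/F_p)\otimes\cO/\fm^q\bigr)=O(p^{m+d-1})\qquad\text{if }q=O(p).
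\end{equation}

We call the elements $e_ix^\alpha$ \emph{monomials}. In each degree we order them lexicographically by $(-\alpha_0,\dots,-\alpha_m,i)$. Let $G$ be an effective Cartier divisor over the closed point, on $\cX$ or on a normalized blow-up of $\cX$ with center over the closed point. For a monomial $u\in F_p$, consider the elements of
\[
(F_p\otimes\cO)\cap H^0(pH-G)
\]
which involve no monomial greater than $u$. Their coefficients at $u$ form an ideal $\fa_u(G)\subset\cO$. The colength of this intersection in $F_p\otimes\cO$ is $\sum_u\ell(\fa_u(G))$.

Now allow $G$ to be $\QQ$-Cartier, and let $a>0$ be rational with $aH-G$ semiample. We claim that, for sufficiently divisible $p\to\infty$,
\begin{equation}\label{RR}
g(a,G):=\lim_p\frac1{p^d}\avg_{u\in F_{ap}}\ell(\fa_u(pG))=\frac{m!}{(m+d)!\,Va^m}\bigl((aH)^{m+d}-(aH-G)^{m+d}\bigr).
\end{equation}
The average is over monomials, and the difference means $G\cdot\sum_i(aH)^i(aH-G)^{m+d-1-i}$. This is the usual formula for a Buchsbaum-Rim multiplicity (cf.\ \cite{KT}). Indeed, $aH$ and $aH-G$ are semiample, and they are ample away from the closed fiber, which has dimension $m+d-1$. So the higher cohomology of their $p$-th multiples has length $O(p^{m+d-1})$. The colength of $H^0(p(aH-G))$ in $\cR_{ap}\otimes\cO$ is therefore $\chi(\cO_{pG}(paH))+O(p^{m+d-1})$. Riemann-Roch, \eqref{error} and $\operatorname{rank}F_p=Vp^m/m!+O(p^{m-1})$ give \eqref{RR}.

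Put $c=m!/((m+d-1)!\,V)$ and $\gamma=(cJ)^{1/d}>0$. Then $g(1,D)=\gamma^d$.

\smallskip
\emph{Step 2: the lower bound.}
We have $\fa_{x_ju}(G)\supset\fa_u(G)$. For $u=e_ix^\alpha$, give the pair $(u,x_ju)$ the weight $\alpha_j+1$. The total weight leaving a monomial of $F_p$ depends only on $p$, and so does the total weight arriving at a monomial of $F_{p+1}$. Hence, for fixed $G$, the average of $\ell(\fa_u(G))$ over $u\in F_p$ is nonincreasing in $p$. It follows that $g(a,D)\le g(1,D)$ for $a\ge1$. By \eqref{RR}, the derivative of $g(a,D)$ at $a=1$ is $c(dJ-I)$. Thus $I\ge dJ$.

\smallskip
\emph{Step 3: comparison with an ideal on the base.}
Let $\fb\subset\cO$ have finite colength, and let $G_\fb$ be its divisor on the normalized blow-up of $\fb\cO_\cX$. For rational $s>0$ we have $\fa_u(pD+spG_\fb)\supset\fb^{sp}\fa_u(pD)$. Both factors contain $\fm^q$ for some $q=O(p)$. So Lemma \ref{mink} gives, uniformly in $u\in F_p$,
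\[
\ell(\fa_u(pD+spG_\fb))^{1/d}\le\ell(\fa_u(pD))^{1/d}+sp\|\fb\|+o(p).
\]
By the triangle inequality for $d$-th power means, $g(1,D+sG_\fb)^{1/d}\le\gamma+s\|\fb\|$, with equality at $s=0$. By \eqref{RR} and the projection formula, the derivative of $g(1,D+sG_\fb)$ at $s=0$ is $c\sum_E\ord_E(\fb)\mu_E$. Therefore
\begin{equation}\label{teissier}
\sum_E\ord_E(\fb)\mu_E\le dJ\,\frac{\|\fb\|}{\gamma}.
\end{equation}

\smallskip
\emph{Step 4: the orders of the initial ideals.}
We may assume that $S(v_E)$ is finite whenever $\mu_E>0$. Let $p$ run through the factorials, and write $\fa_u=\fa_u(pD)$ for $u\in F_p$. For rational $0<\lambda\le1$, let $M_p^\lambda$ be the set of monomials in $x_0^{(1-\lambda)p}F_{\lambda p}$. It is an initial segment for our order, and its proportion among the monomials of $F_p$ tends to $\lambda^m$. We claim that
\begin{equation}\label{orders}
\liminf_p\frac1p\avg_{u\in M_p^\lambda}\ord_E(\fa_u)\ge\ord_E(D)-\lambda S(v_E).
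\end{equation}
Write $v=v_E$, and let $w$ be its restriction to $\CC(B)$. Since $D$ is $\mathbb G_m$-invariant, for each $u\in M_p^\lambda$ there are $s_u\in F_p$ with leading term $b_uu$ and an integer $j_u\ge0$ such that
\[
s_ut^{j_u}\in H^0(pH-pD),\qquad \ord_E(\fa_u)=w(b_u)+j_u\ord_E(t).
\]
In particular,
\begin{equation}\label{single}
\ord_E(\fa_u)\ge p\ord_E(D)-\bigl(v(s_u)-w(b_u)\bigr).
\end{equation}
As $M_p^\lambda$ is an initial segment, $s_u=x_0^{(1-\lambda)p}s'_u$ with $s'_u\in F_{\lambda p}$ and $v(s'_u)=v(s_u)$. The matrix of the $s'_u$ in the monomial basis of $F_{\lambda p}$ is triangular, with diagonal entries $b_u$.

The module $\bigoplus_qN_q/\cO_wF_q$ is finite over $\cO_w[x]$, so one nonzero element of $\cO_w$ kills all its $\cO_w$-torsion. Hence $\cO_wF_{\lambda p}$ has colength $O(p^m)$ in its saturation in $N_{\lambda p}$. Complete the $s'_u$ by a basis of a complement to this saturation. The added elements have $v\ge0$, so Lemma \ref{hadamard} gives
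\[
\sum_{u\in M_p^\lambda}\bigl(v(s_u)-w(b_u)\bigr)\le\lambda p\,r_{\lambda p}S_{\lambda p}(v)+O(p^m).
\]
Since $r_{\lambda p}/\#M_p^\lambda\to1$, this and \eqref{single} prove \eqref{orders}.

\smallskip
\emph{Step 5: conclusion.}
Put $y_u=\ell(\fa_u)^{1/d}/p$. Apply \eqref{teissier} to each $\fa_u$ and average. By \eqref{lech} and \eqref{orders},
\begin{equation}\label{final}
I-\lambda\sum_ES(v_E)\mu_E\le\frac{dJ}{\gamma}\liminf_p\avg_{u\in M_p^\lambda}y_u.
\end{equation}
The average of $y_u^d$ over all monomials tends to $\gamma^d$. So for $\lambda=1$ the right side of \eqref{final} is at most $dJ$, and this is the upper bound.

Suppose that the upper bound is an equality. Then the average of $y_u$ over all monomials tends to $\gamma$. Since
\[
y^d-\gamma^d-d\gamma^{d-1}(y-\gamma)\ge\gamma^{d-2}(y-\gamma)^2\qquad(y\ge0),
\]
the average of $(y_u-\gamma)^2$ tends to $0$. The set $M_p^\lambda$ has positive limiting proportion, so the average of $y_u$ over it also tends to $\gamma$. Letting $\lambda\to0$ in \eqref{final}, we obtain $I\le dJ$. Thus the lower bound is an equality too.
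\end{proof}

\begin{thm}\label{nonneg}
Let $f$ be an equidimensional polarized fibration with $K_X+\Delta\equiv\kappa H+f^*L_0$ and $\kappa\ge0$. If $(X,\Delta)$ is lc, then $f$ is $\ff$-semistable to leading order. If $(X,\Delta)$ is klt, then $f$ is $\ff$-stable.
\end{thm}
\begin{proof}
A nontrivial degeneration has $I\ge(k+1)J>0$, by Theorem \ref{key} if $k\ge1$ and by \cite[Proposition 7.8]{BHJ} if $k=0$. In particular some $\mu_E$ is positive. Both assertions follow from \eqref{W2}.
\end{proof}

\section{A canonical bundle formula for Fano fibrations}\label{base}

In this section $f$ is a log Fano fibration with K-semistable generic fiber. Fix rational top forms $\omega_X$ and $\omega_B$ on $X$ and $B$. They determine canonical divisors on all birational models. Neither $S$ nor the leading coefficient \eqref{W2} depends on $L_0$, so we take $H$ to be the $\QQ$-divisor $-(K_X+\Delta)$.

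\subsection{Heights}
Choose $r\ge1$ and $g_0,\dots,g_m\in\CC(X)^\times$ such that the divisors $H+\frac1r\operatorname{div}g_i$ are effective and have no common point on $X_\eta$. Let $P$ be a prime divisor over $B$, with local ring $\cO_P$. A \emph{model} $(Y,G)$ consists of an integral projective $\cO_P$-scheme $Y$ with generic fiber $X_\eta$, and a $\QQ$-Cartier divisor $G$ extending $H|_{X_\eta}$. Its \emph{height} is
\[
h(Y,G)=\frac1{(m+1)V}\deg\prod_{i=0}^m\Bigl(G+\frac1r\operatorname{div}g_i\Bigr).
\]
The product is a zero-cycle class on the special fiber $Y_0$. Equivalently, $(m+1)Vh(Y,G)$ is the order along $P$ of the rational section defined by the $g_i$ of the Deligne pairing $\langle G,\dots,G\rangle$. The height is invariant under pullback by morphisms of models, and
\begin{equation}\label{shift}
h(Y,G+cY_0)=h(Y,G)+c.
\end{equation}
Suppose that $(Y,G)$ and $(Y',G')$ are ample models. Let $\det_p$ be the determinant of a basis of $H^0(Y,pG)$ with respect to a basis of $H^0(Y',pG')$. The Knudsen-Mumford expansion (\cite{KM}; see also \cite[Appendix A]{BE}) gives
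\begin{equation}\label{KM}
\ord_P({\det}_p)=\bigl(h(Y',G')-h(Y,G)\bigr)pr_p+O(p^m).
\end{equation}

We use two models. The first is the closure $X_P$ of $X_\eta$ in $X\times_B\Spec\cO_P$, with the divisor $H$. For large divisible $p$, the module $H^0(X_P,pH)$ is the lattice $N_p$ of Definition \ref{defS}. Put
\[
h(P)=h(X_P,H),\qquad\Theta=\sum_{P\subset B}h(P)P.
\]
The $\QQ$-divisor $\Theta$ represents $f_*(H^{m+1})/((m+1)V)$.

\begin{lem}\label{cartier}
If $f$ is equidimensional, then $\Theta$ is $\QQ$-Cartier and $\ord_P(\Theta)=h(P)$ for every prime divisor $P$ over $B$.
\end{lem}
\begin{proof}
The Deligne pairing over $\eta$ is one-dimensional. So a change of $r$ and the $g_i$ adds $c\ord_P(\varphi)$ to $h(P)$, with $c\in\QQ$ and $\varphi\in\CC(B)^\times$ independent of $P$. Since the fibers have dimension $m$, over a neighborhood of any given point of $B$ we can choose the divisors $H+\frac1r\operatorname{div}g_i$ effective and without common point. For this choice, $h(P)=0$ for all $P$ centered in that neighborhood.
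\end{proof}

The second model comes from Theorem \ref{moduli}(2). It gives a $\boldsymbol\mu_e$-equivariant family $(Y',\Gamma')$ of K-semistable log Fano pairs over $\cO'=\cO_P[\pi^{1/e}]$. Let $Y^P=Y'/\boldsymbol\mu_e$. This is a normal model of $X_\eta$ with irreducible special fiber. Let $\Gamma^P$ be the closure of $\Delta_\eta$ plus the reduced special fiber. By the ramification formula, $K_{Y^P}+\Gamma^P$ pulls back to $K_{Y'}+\Gamma'+Y'_0$. Thus $H^P=-(K_{Y^P}+\Gamma^P)$ is ample, and we put
\[
h^K(P)=h(Y^P,H^P).
\]

\subsection{The base pair}
Let $B'\to B$ be a resolution on which the rational map to the K-moduli space is a morphism. The form $\omega_B$ identifies $H|_{X_\eta}$ with $-(K_{X_\eta}+\Delta_\eta)$. Hence the $g_i$ determine a rational section of the pullback of $\Lambda/((m+1)V)$ to $B'$. Let $\bM_{B'}$ be its divisor. It is semiample and compatible with pullback to higher models, so it defines a b-divisor $\bM$. If $P\subset B'$, then $K_{Y'}+\Gamma'+Y'_0$ is the sum of $K_{Y'/\cO'}+\Gamma'$ and the pullback of $K_{B'}+P$. The Deligne pairing commutes with base change, so \eqref{shift} gives
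\begin{equation}\label{hK}
-h^K(P)=1+\ord_P(K_{B'}+\bM_{B'}).
\end{equation}

\begin{de}
Set $\Delta_B=-\Theta-K_B-\bM_B$. We call $(B,\Delta_B+\bM)$ the \emph{base pair} of $f$. If $\Theta$ is $\QQ$-Cartier, then by \eqref{hK} its log discrepancy as a generalized pair is
\begin{equation}\label{AB}
A_B(P)=\ord_P(\Theta)-h^K(P).
\end{equation}
The base pair is \emph{lc} if $A_B\ge0$. Its \emph{lc centers} are then the centers of the $P$ with $A_B(P)=0$.
\end{de}

\begin{thm}\label{cbf}
For every prime divisor $P$ over $B$,
\[
a(P):=h(P)-h^K(P)=\min\{A(v)-S(v)\},
\]
where $v$ runs over the divisorial valuations on $X$ restricting to $\ord_P$. The divisor $\Delta_B$ equals $\sum_{P\subset B}(1-a(P))P$ and is effective. If $f$ is equidimensional, then $A_B(P)=a(P)$ for all $P$ over $B$.
\end{thm}
\begin{proof}
Let $A^P$ and $S^P$ be the log discrepancy and the $S$-invariant of $(Y^P,\Gamma^P,H^P)$. The latter is defined by the lattices $N_p^P=H^0(Y^P,pH^P)$. We have $A(v)-A^P(v)=v(H)-v(H^P)$. By Lemma \ref{hadamard}, $pr_pS_p(v)$ is the supremum of $\sum v(s_i)-\ord_P\det(s_i)$ over all bases of $R_p$, and likewise for $S_p^P$. Hence \eqref{KM} gives
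\[
S(v)-S^P(v)=v(H)-v(H^P)+h^K(P)-h(P).
\]
Therefore
\begin{equation}\label{compare}
A(v)-S(v)=A^P(v)-S^P(v)+a(P).
\end{equation}

We show that $A^P(v)\ge S^P(v)$. Extend $v$ to a valuation $v'$ on $Y'$. Then $A^P(v)=A_{(Y',\Gamma'+Y'_0)}(v')$. The module $N'_p=H^0(Y',pH^P)$ has invariant part $N_p^P$, and its decomposition into eigenspaces shows that $\pi N'_p\subset\cO'N_p^P$. Lemma \ref{hadamard} on $Y'$ now gives $S_p^P(v)\le S'_p(v')+1/p$, where $S'_p$ is defined by the bases of $N'_p$. For large divisible $p$, such a basis $(s_i)$ restricts to a basis on $Y'_0$. Let $\delta_p$ be the invariant of $(Y'_0,\Gamma'_0)$ in Theorem \ref{delta}. By inversion of adjunction,
\[
\Bigl(Y',\ \Gamma'+Y'_0+\frac{\delta_p}{pr_p}\sum_i\{s_i=0\}\Bigr)
\]
is lc near $Y'_0$. Thus $\delta_pS'_p(v')\le A^P(v)$. Since $\lim\delta_p\ge1$, we get $S^P(v)\le A^P(v)$.

The valuation given by the special fiber of $Y^P$ has $A^P=0$, and hence $S^P=0$. With \eqref{compare}, this proves the formula for $a(P)$.

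The formula for $\Delta_B$ follows from \eqref{hK}. For $P\subset B$, let $E\subset X$ be a divisor dominating $P$, of multiplicity $b$ in the fiber. Then $a(P)\le A(\ord_E)/b\le1$, so $\Delta_B\ge0$. The last assertion follows from Lemma \ref{cartier} and \eqref{AB}.
\end{proof}

\section{Singularities of semistable Fano fibrations}

\subsection{The criterion}

\begin{thm}\label{necessity}
Let $f$ be a log Fano fibration which is $\ff$-semistable to leading order. Then its generic fiber is K-semistable. If $K_B+\Delta_B+\bM_B$ is $\QQ$-Cartier, then the base pair is lc.
\end{thm}
\begin{proof}
Up to pullback and translation, a normal semiample test configuration of $X_\eta$ over $\CC(B)$ is the normalized blow-up of an ideal generated by a power of $t$ and finitely many sections $s_it^{j_i}$. Here $s_i\in R_p$, with $p$ as divisible as we like. After clearing denominators, the $s_i$ are sections of $pH+j_0L$ on $X$. The same generators then define a degeneration of $f$ which extends the test configuration. Since $W_0\ge0$, the generic fiber is K-semistable by Theorem \ref{delta}.

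We now use the notation of \S\ref{base}. Assume that $\Theta$ is $\QQ$-Cartier and that the base pair is not lc. We construct a degeneration with negative leading coefficient.

\smallskip
\emph{Step 1: an ideal on $B$.}
We claim that there is a nonzero proper ideal $\fb\subset\cO_B$ with the following property. If its zero set $Z$ has codimension $k$, then the Rees divisors $P_1,\dots,P_l$ of $\fb$ whose centers have codimension $k$ satisfy $A_B(P_i)<0$.

If a component of $\Delta_B$ has coefficient greater than $1$, take its ideal. Otherwise let $B'$ be a log resolution of $(B,\Delta_B)$ on which $\bM$ descends and is semiample. Let $G'$ be $\frac1q$ times a general member of $|q\bM_{B'}|$, for $q$ large and divisible, and let $G$ be its pushforward to $B$. Then $(B,\Delta_B+G)$ is a pair with coefficients in $[0,1]$. Its log discrepancy agrees with $A_B$ on the exceptional divisors of $B'\to B$. One of these has $A_B<0$, so Theorem \ref{rees}(1) provides $\fb$.

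\smallskip
\emph{Step 2: the degenerations.}
Choose $p$ such that $pH$ is Cartier and $f$-generated, and every $pH^{P_i}$ is very ample. By weak approximation, there is a basis of $R_p$ which is a basis of each lattice $N_p^{P_i}$. Multiply it by a common factor from $B$ so that it consists of sections of $pH+j_0L$ on $X$. Let $\fa\subset\cO_X$ be their base ideal. It is trivial on $X_\eta$.

Let $\mathfrak d=(\fb,t)$. Let $\cB\to B\times\PP^1$ be its normalized blow-up, and $\Phi$ the Cartier divisor cut out by $\mathfrak d$. Let $Q_i\subset\Phi$ correspond to $P_i$ as in Theorem \ref{rees}(2). If $\pi$ is a uniformizer of $P_i$, then $\cO_{Q_i}$ is the localization of $\cO_{P_i}[\tau]$ at $(\pi)$, where $\tau=t/\pi^{\ord_{P_i}(\fb)}$. On $X_{P_i}$ the ideal $\fa$ contains a power of $\pi$. So we can fix $c\ge1$ with $\mathfrak d^c\subset\fa$ on each $X_{P_i}\otimes\cO_{Q_i}$.

Put $\mathfrak c=\fa+\mathfrak d^c$. Let $\cX$ be the normalized blow-up of $\mathfrak c\mathfrak d$ on $X\times\PP^1$, with its morphism $\Pi:\cX\to\cB$, and let $C$ be the divisor cut out by $\mathfrak c$. Set
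\[
\cH_0=H-\tfrac1pC,\qquad\cH_j=\cH_0-j\Phi.
\]
For $j\ge1$, $(\cX,\cH_j)$ is a nontrivial degeneration of codimension $k$. By \eqref{W1} with $\kappa=-1$, the number $\binom{n+m}{n-k}^{-1}W_k(\cX,\cH_j)$ is a polynomial in $j$. Its degree is at most $k+1$, because $\dim\cB=n+1$. For $i\le k+1$ the coefficient of $j^i$ is
\[
\binom{m+k}{i}(-\Phi)^i\cdot L^{n-k}\cdot\Bigl(K^{\log}\cdot\cH_0^{m+k-i}+\frac{m}{m+k+1-i}\cH_0^{m+k+1-i}\Bigr).
\]
The divisor $T=K^{\log}+\cH_0$ is supported over $\Phi$. Hence the coefficient of $j^{k+1}$ vanishes. The coefficient of $j^k$ is $\binom{m+k}k(-\Phi)^k\cdot L^{n-k}\cdot\Psi$, where
\[
\Psi=\Pi_*\Bigl(T\cdot\cH_0^m-\frac{\cH_0^{m+1}}{m+1}\Bigr).
\]

\smallskip
\emph{Step 3: computation of $\Psi$.}
Using $g_0,\dots,g_m$, we represent $\Psi$ by a Weil $\QQ$-divisor on $\cB$. For a prime divisor $Q$, let $\cX_Q$ be the base change of $\cX$ to $\cO_Q$. The coefficient of $\Psi$ along $Q$ is
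\[
\deg(T\cdot\cH_0^m|_{\cX_Q})-Vh(\cX_Q,\cH_0).
\]
Outside $\Supp\Phi$ the degeneration is trivial, so there $\Psi$ is the pullback of $-V\Theta$.

Let $Q=Q_i$ and $\tilde Y=Y^{P_i}\otimes\cO_Q$. By the choice of $c$, our basis generates $p\cH_0$ on $\cX_Q$. So it defines a birational morphism $\sigma:\cX_Q\to\tilde Y$ with $\cH_0=\sigma^*(H^{P_i}+c'\tilde Y_0)$ for some $c'\in\QQ$. On $\cX_Q$, the divisor $K^{\log}$ is the sum of $\operatorname{div}(\omega_X\wedge dt/t)$, the closure of the boundary of the generic fiber, and the reduced special fiber. Since $\omega_X\wedge dt/t=\omega_X\wedge d\tau/\tau$ and $\tau$ is a unit, we have $\sigma_*K^{\log}=-H^{P_i}$. Hence $\sigma_*T=c'\tilde Y_0$. By \eqref{shift} and \eqref{AB}, the coefficient of $\Psi$ along $Q_i$ is
\[
c'V-V\bigl(h^K(P_i)+c'\bigr)=V\bigl(A_B(P_i)-\ord_{P_i}(\Theta)\bigr).
\]
Consequently
\[
V^{-1}\Psi=-\Theta+\sum_iA_B(P_i)Q_i+\Psi',
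\]
where $\Psi'$ lies over a subset of $B$ of dimension less than $n-k$.

Now intersect with $(-\Phi)^k\cdot L^{n-k}$. The term $\Psi'$ contributes zero. So does $\Theta$, since $k\ge1$ and $\Phi$ lies over $Z$, which has dimension $n-k$. Each $Q_i$ has positive intersection number, since $-\Phi$ is ample over $B\times\PP^1$. Thus the coefficient of $j^k$ is negative, and $W_k(\cX,\cH_j)<0$ for large $j$. This is a contradiction.
\end{proof}

\begin{thm}\label{criterion}
For an equidimensional log Fano fibration $f$, the following are equivalent.
\begin{enumerate}
\item $f$ is $\ff$-semistable to leading order.
\item The generic fiber is K-semistable and the base pair is lc.
\item $A(v)\ge S(v)$ for every divisorial valuation $v$ on $X$.
\end{enumerate}
Suppose that these conditions hold and that the generic fiber is K-stable. Then $f$ is $\ff$-semistable if $(X,\Delta)$ is klt outside finitely many fibers, and $\ff$-stable if $(X,\Delta)$ is klt.
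\end{thm}
\begin{proof}
Theorem \ref{necessity} and Lemma \ref{cartier} show that (1) implies (2). Assume (2). Then (3) follows from Theorem \ref{delta} if $v$ is trivial on $\CC(B)$, and from Theorem \ref{cbf} otherwise.

Assume (3). The generic fiber is K-semistable by Theorem \ref{delta}, so $W_0\ge0$. For a nontrivial degeneration of codimension $k\ge1$, formula \eqref{W2} and Theorem \ref{key} give
\[
\binom{n+m}{n-k}^{-1}W_k=\sum_EA(v_E)\mu_E-\bigl(I-(k+1)J\bigr)\ge\sum_E\bigl(A(v_E)-S(v_E)\bigr)\mu_E\ge0.
\]
This proves (1).

Now let the generic fiber be K-stable, and suppose that $W_k=0$ for a nontrivial degeneration of codimension $k$. Then $k\ge1$. The last sentence of Theorem \ref{key} gives $I=(k+1)J>0$, and hence $\sum_EA(v_E)\mu_E=0$. Since $I>0$, some $E$ has $\mu_E>0$. Then $A(v_E)=0$, and the center of $v_E$ on $B$ has codimension $k$. This is impossible if $(X,\Delta)$ is klt, so in that case $f$ is $\ff$-stable. If $(X,\Delta)$ is klt outside finitely many fibers, it forces $k=n$. There are then no further coefficients, and $f$ is $\ff$-semistable.
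\end{proof}

\begin{cor}
Let $f$ be a $\QQ$-Gorenstein family of K-semistable log Fano pairs over a klt base, with K-stable generic fiber. Then $f$ is $\ff$-stable.
\end{cor}
\begin{proof}
We can take $Y^P=X_P$ for every $P$. So $\bM$ descends to $B$ and $\Delta_B=0$, whence $A_B>0$. By Theorem \ref{cbf}, $(X,\Delta)$ is klt. Apply Theorem \ref{criterion}.
\end{proof}

Together with Theorem \ref{nonneg}, this proves the $\ff$-stability version of the conjecture of Dervan and Sektnan recorded in \cite[Conjecture 4.16]{H1}, for klt bases and $K_X\sim_{B,\QQ}\kappa H$. Over lc bases that version fails \cite[Example 4.17]{H1}.

\subsection{Singularities of the total space}

\begin{thm}\label{centers}
Let $f$ be an equidimensional log Fano fibration which is $\ff$-semistable to leading order.
\begin{enumerate}
\item If $G\sim_{B,\QQ}H$ is effective and contains no irreducible component of a fiber, then $(X,\Delta+\frac1{m+1}G)$ is lc.
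\item Every lc center of $(X,\Delta)$ equals $f^{-1}(Z)$ for an lc center $Z$ of the base pair.
\item If $\Delta=0$, $B$ is klt and every fiber contains a smooth point of $f$, then $X$ is klt.
\end{enumerate}
\end{thm}
\begin{proof}
We adapt the estimate for the $\alpha$-invariant in \cite{FO}. Let $v$ be a divisorial valuation with restriction $w$. Let $Y_0$ be the special fiber of $X_P$ if $w$ is a multiple of $\ord_P$, and let $Y_0=X_\eta$ if $w$ is trivial. In both cases $Y_0$ has pure dimension $m$ and degree $V$. For $0\ne s\in N_q$, let $Y_s$ be the schematic closure of $\{s\ne0\}$ in $Y_0$. We claim that
\begin{equation}\label{alpha}
S(v)\ge\frac{v(s)}{q}\cdot\frac{H^m\cdot Y_s}{(m+1)V}.
\end{equation}
Filter the reduction of $N_p$ modulo the maximal ideal of $\cO_w$ by the images of $s^jN_{p-jq}$. The section $s$ is not a zero divisor on $Y_s$. So, by Serre vanishing, the $j$-th image has dimension at least $h^0(Y_s,(p-jq)H)$ once $p-jq$ is large. Lift a basis adapted to this filtration, using elements of $s^jN_{p-jq}$ for the $j$-th step. We get a basis $(s_i)$ of $N_p$ with
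\[
\sum_iv(s_i)\ge v(s)\frac{(H^m\cdot Y_s)\,p^{m+1}}{q\,(m+1)!}+O(p^m).
\]
This proves \eqref{alpha}.

(1) Locally over $B$, write $qG=\{s=0\}$. All fibers of $\Supp G\to B$ have dimension less than $m$, so $H^m\cdot Y_s=V$. Hence $A(v)\ge S(v)\ge v(G)/(m+1)$.

(2) Let $A(v)=0$. The generic fiber is klt, so after scaling $v$ restricts to some $\ord_P$. By Theorems \ref{cbf} and \ref{criterion},
\[
0=A(v)\ge S(v)+A_B(P),
\]
and both terms on the right are nonnegative. Hence both vanish, and the center $Z=\overline{\{\xi\}}$ of $P$ is an lc center of the base pair.

Suppose that the center of $v$ on $X_P$ is not dense in $Y_0$. Then some $s\in N_q$ vanishes on this center but not at every point of $Y_0$, and \eqref{alpha} gives $S(v)>0$. So the center is dense in $Y_0$. By Chevalley's criterion \cite[14.4.4]{EGA}, $f$ is universally open. Therefore $X_P$ and $X\times_B\Spec\cO_P$ have the same underlying space, and $Y_0$ maps onto $f^{-1}(\xi)$. Thus the center of $v$ on $X$ is dense in $f^{-1}(\xi)$, which is dense in $f^{-1}(Z)$ by openness.

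(3) The variety $X$ is klt at the smooth points of $f$. By (2), its non-klt locus is a union of whole fibers, so it is empty.
\end{proof}

The constant in (1) is attained by $\PP^m\times\PP^1\to\PP^1$, with $G$ equal to $m+1$ times a hyperplane. This fibration is $\ff$-semistable because every K\"ahler class on the total space contains a cscK metric.

\subsection{Examples}

\begin{ex}[A flat $\ff$-semistable Fano fibration over $\PP^2$ which is not klt]\label{exnonklt}
Let $B=\PP^2$ have coordinates $(y_0:y_1:y_2)$, and let $b=(0:0:1)$. Let $\psi(y_0,y_1;x_0,x_1,x_2)$ be a general form of bidegree $(4,4)$. Let $X$ be the double cover of $B\times\PP^2$ branched along $\psi=0$. Then $X$ is normal, $f:X\to B$ is flat, and $-K_X$ is the pullback of $\cO(1,1)$.

The same form defines a double cover $Y$ of $\PP^1\times\PP^2$. The fibers of $Y\to\PP^1$ are del Pezzo surfaces of degree $2$, branched along quartics with at most one node. They are K-stable by \cite{OSS}. Let $B_1$ be the blow-up of $b$, with exceptional curve $P_0$, and let $f_1:X_1=Y\times_{\PP^1}B_1\to B_1$. The variety $X_1$ is the normalization of $X\times_BB_1$. By the double cover formula, $K_X$ pulls back to $K_{X_1}+f_1^*P_0$. So $X$ is not klt, although it is klt outside $f^{-1}(b)$.

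For every $P$ we can take $Y^P=X_1\times_{B_1}\Spec\cO_P$. Then \eqref{shift} gives $a(P)=A_{(B_1,P_0)}(P)\ge0$. By Theorem \ref{criterion}, $f$ is $\ff$-semistable. Its only non-reduced fiber is the double plane over $b$.
\end{ex}

\begin{ex}[The converse fails without equidimensionality]\label{exnonflat}
Let $\Gamma$ be $\frac15$ times the sum of four distinct points of $\PP^1\setminus\{0\}$. The pair $(\PP^1,\Gamma)$ is K-stable. Let $x$ be the coordinate of $\PP^1$, and let $y_1,y_2$ be affine coordinates centered at $b\in B=\PP^2$. Let $X$ be the weighted blow-up of $\PP^1\times B$ at $(0,b)$ with weights $(10,1,1)$ for $(x,y_1,y_2)$, and let $\Delta$ be the pullback of $\Gamma$. Then $(X,\Delta)$ is klt. Over the affine chart, $H=-(K_X+\Delta)$ corresponds to the polyhedron
\[
\mathcal P=\{(u,z_1,z_2):\ 0\le u\le\tfrac65,\ z_1,z_2\ge0,\ 10u+z_1+z_2\ge11\},
\]
so it is $f$-ample. The family is a product outside $b$. Hence $\Delta_B=0$ and $\bM\sim_\QQ0$, and the base pair is klt.

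Put $z=z_1+z_2$, and consider the toric degeneration defined by the convex function $\max(10-z,0)$. It has codimension $2$. Its only component $E$ with $\mu_E>0$ has $\ord_E(D)=10$. The valuation $v_E$ is the order along the strict transform of $\PP^1\times\{b\}$, so $A(v_E)=2$. For $z\le10$ the coordinate $u$ ranges over an interval of length $(1+z)/10$. Thus
\[
\mu_E=3!\int_0^{10}\frac{z(1+z)}{10}\,dz=230,\qquad J=3!\int_0^{10}\frac{(10-z)z(1+z)}{10}\,dz=600,
\]
and $I=2300$. By \eqref{W2}, $W_2=460-2300+1800=-40$. So $f$ is not $\ff$-semistable, even to leading order.
\end{ex}

\begin{ex}[Lower order terms matter along larger lc centers]\label{exline}
Let $F$ be a K-stable Fano manifold of dimension $m$. Put $X=F\times\PP^2$, $B=\PP^2$, $H=-K_F$ and $L=\cO(1)$, and let $\Delta=F\times l$ for a line $l$. The base pair is $(\PP^2,l)$, which is lc. So $f$ is $\ff$-semistable to leading order.

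Let $D$ be the exceptional divisor of the blow-up of $l\times\{0\}$ in $\PP^2\times\PP^1$. Then $D^3=D^2\cdot L=-1$ and $D\cdot L^2=0$. The product with $F$, polarized by $H-D$, is a degeneration with $K^{\log}\sim-H-2L$. For it, the left side of \eqref{expansion} equals
\[
\binom{m+2}2V\Bigl(-2L\cdot(jL-D)^2+\frac4{3j}(jL-D)^3\Bigr)=\binom{m+2}2V\Bigl(-2+\frac4{3j}\Bigr).
\]
Hence $W_0=W_1=0$ and $W_2<0$, and $f$ is not $\ff$-semistable.
\end{ex}

\end{document}
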